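\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\Pr}{\mathrm{Pr}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bw}{\bm{w}}
\newcommand{\be}{\bm{e}}
\newcommand{\Ya}{\mathcal{Y}_a}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\epf}{\hfill$\square$\par\medskip}

\begin{document}

\title{\large\bf Singular limit in Hopf bifurcation for doubly diffusive
convection equations: a short proof by power series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

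\begin{abstract}
\noindent
Hsia, Kagei, Nishida and Teramoto showed that the Hopf bifurcation of
two-dimensional doubly diffusive convection persists under artificial
compressibility, and that the periodic branch converges to the incompressible
one as the artificial Mach number $\ep$ tends to zero. A short proof of their
theorem is given, based on one estimate for Fourier modes and one power series.
The branch is shown to be a smooth function of $\ep^2$ up to $\ep=0$. It
therefore converges at the rate $\ep^2$ in every $C^k$ norm, pressure included.
\end{abstract}

\section{Introduction}

This paper concerns small time periodic solutions of the artificial
compressible system
\begin{align}
\ep^2\dt\phi+\dv\bw&=0,\label{e1}\\
\dt\bw-\Pr\Delta\bw+\Pr\nabla\phi-\Pr R\theta\be_2+\Pr R_2\psi\be_2
 +\bw\cdot\nabla\bw&=\bm 0,\\
\dt\theta-\Delta\theta-R\,\bw\cdot\be_2+\bw\cdot\nabla\theta&=0,\\
\dt\psi-d\Delta\psi-R_2\,\bw\cdot\be_2+\bw\cdot\nabla\psi&=0\label{e4}
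\end{align}
in $\Omega=\mathbb T_{2\pi/\alpha}\times(0,1)$, where
$\mathbb T_l=\mathbb R/l\mathbb Z$ and $\be_2=(0,1)$, subject to
\begin{equation}\label{bc}
\partial_{x_2}w^1=w^2=\theta=\psi=0\quad\text{on }\{x_2=0,1\}.
\end{equation}
The unknowns $\phi$, $\bw=(w^1,w^2)$, $\theta$, $\psi$ measure the departure of
pressure, velocity, temperature and concentration from the state of rest. The
positive numbers $\alpha,\Pr,d,R_2$ are fixed. The bifurcation parameter is
$R$, the square root of the thermal Rayleigh number.

For $\ep=0$ the fluid is incompressible, and Bona, Hsia, Ma and Wang
\cite{BHMW} found a Hopf bifurcation at a critical value $R=R_c$. The
approximation by $\ep>0$ goes back to Chorin \cite{Ch} and Temam \cite{Te}; its
effect on the stability of steady states is studied in \cite{KN,KNT}. The main
theorem of Hsia, Kagei, Nishida and Teramoto \cite[Theorem 4.2]{II} states that
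the Hopf branch exists for small $\ep$ with uniform bounds, converges as
$\ep\to0$, and is locally unique. The obstacle is that neither $\ep$ nor the
unknown frequency enters as a regular perturbation. Their proof rests on the
companion paper \cite{I}, where the periodic linear problem is solved by means
of $\ep$-weighted energy estimates and uniform decay of the linearized
semigroup. The branch is then built by an iteration that also controls a time
derivative, and two further difference estimates compare it with the
incompressible branch.

We shall prove this theorem, with a better rate, without using any of the
results of \cite{I,II} for $\ep>0$. There are two key points.

The first is that, on the Fourier mode with time index $n$ and wave vector
$\xi$, eliminating the pressure leaves the scalar factor $\Pr|\xi|^2+i\nu_n$.
The numbers $\nu_n$ are real, and for $n\ge1$ they are at least as widely spaced
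as the time frequencies, whatever $\ep$ is. Sound waves thus obey the bounds
that we need for the heat equation, and no semigroup is required.

The second is that the $m$th term of the expansion in the amplitude is a
trigonometric polynomial of degree $O(m)$. Differentiating it in $\ep^2$, in the
frequency, or in $(t,x)$ costs only a power of $m$, which does not affect a
geometrically convergent series. The bifurcation equation is therefore smooth
across $\ep^2=0$. The implicit function theorem in $\mathbb R^2$ solves it, and
Taylor's formula gives all the bounds and convergence statements at once.

Several of the tools are borrowed. From \cite{I,II} we take the idea of keeping
the unknown frequency in the principal part. Amplitude expansions are classical
in Hopf bifurcation \cite{JS}, and the removal of a kernel by a finite rank term
is E.~Schmidt's device \cite{VT}. For space-time Fourier multipliers in periodic
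flow problems see, for instance, \cite{EK}. Bustamante and de la Llave \cite{BL}
use the linear growth of degrees, with complex parameter domains that shrink
with the order, to obtain Gevrey bounds for Lindstedt series. Kmit and Recke
\cite{KR1,KR2} obtain smooth Hopf branches despite a loss of derivatives, for
one-dimensional hyperbolic problems and by other methods. Our argument depends on
the Fourier basis provided by \eqref{bc}. We do not discuss the separate
stability result \cite[Theorem 7.1]{II}.

Section 2 fixes the notation, and section 3 recalls the incompressible results.
The theorem is stated in section 4. Section 5 contains the linear analysis, and
section 6 the proof of the theorem.

\section{Preliminaries}

We write $u=(\phi,\bu)$ with $\bu=(\bw,\theta,\psi)$. As in \cite{II}, $w^1$ is
always odd in $x_1$, the other components are even in $x_1$, and
$\int_\Omega\phi\,dx=0$. Let $X$ be the space of such fields with
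$\phi\in H^1(\Omega)$ and $\bu\in L^2(\Omega)$. Let $Y\subset X$ consist of those
with $\bu\in H^2(\Omega)$ satisfying \eqref{bc}. With the frequency $a>0$ of
section 3, put
\[
Q=\mathbb T_{2\pi/a}\times\Omega,\qquad
\Ya=L^2(\mathbb T_{2\pi/a};Y)\cap H^1(\mathbb T_{2\pi/a};X).
\]
The norms of $L^s(Q)$ and $C^k(\overline Q)$ are $\|\cdot\|_s$ and
$\|\cdot\|_{C^k}$. On $\Omega$ we use the inner products
\begin{align*}
(\bu_1,\bu_2)&=\Pr^{-1}(\bw_1,\bw_2)_{L^2}+(\theta_1,\theta_2)_{L^2}
 +(\psi_1,\psi_2)_{L^2},\\
(u_1,u_2)&=(\phi_1,\phi_2)_{L^2}+(\bu_1,\bu_2).
\end{align*}
The corresponding norms are written $|\cdot|$, and $\langle\cdot,\cdot\rangle$ is
the time average of $(\cdot,\cdot)$. We set
\[
J_\ka u=(\ka\phi,\bu),\qquad N(u_1,u_2)=(0,\bw_1\cdot\nabla\bu_2).
\]
Our estimates use the seminorm $\|u\|_E=\|\bu\|_4+\|\nabla\bu\|_2$, which involves
neither $\phi$ nor $\ep$. By H\"older's inequality,
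\begin{equation}\label{holder}
\|N(u_1,u_2)\|_{4/3}\le C\|u_1\|_E\|u_2\|_E.
\end{equation}
The norm used in \cite{II} is, with $|u|_\ep^2=(J_{\ep^2}u,u)$,
\begin{align*}
\tn{u}_{\ep,\Ya}^2&=\sup_t\big(|u|_\ep^2+\ep^2|\dx u|_\ep^2\big)\\
&\quad+\int_0^{2\pi/a}\big(|\dx u|_\ep^2+\ep^2|\dt u|_\ep^2+\ep^2|\dx^2\bu|^2
 +\ep^6|\dx\dt\phi|^2\big)\,dt.
\end{align*}
We need it only to compare statements. Uniformly for $0<\ep\le1$ and $u\in\Ya$,
\begin{equation}\label{norms}
\|u\|_E\le C\tn{u}_{\ep,\Ya}\le C'\|u\|_{\Ya}\le C''\|u\|_{C^2},
\end{equation}
where the first bound follows from Ladyzhenskaya's inequality.

Extend $\phi,w^1$ evenly and $w^2,\theta,\psi$ oddly in $x_2$. Then $Y$ becomes the
space of $H^1\times H^2$ fields on $\mathbb T_{2\pi/\alpha}\times\mathbb T_2$ with
mean zero and the stated parities, and $N$ preserves these parities. For
$\xi=(\alpha j,\pi k)\ne0$ with integers $j,k\ge0$, let $V_\xi$ be the complex
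space, of dimension at most five, of the fields
\begin{gather*}
\phi=c_0\cos\xi_1x_1\cos\xi_2x_2,\qquad w^1=c_1\sin\xi_1x_1\cos\xi_2x_2,\\
(w^2,\theta,\psi)=(c_2,c_3,c_4)\cos\xi_1x_1\sin\xi_2x_2.
\end{gather*}
We call $V_{n,\xi}=e^{inat}V_\xi$, $n\in\mathbb Z$, a \emph{mode}. Every field in
$L^2(Q)$ has the orthogonal expansions
$u=\sum_\xi u_\xi(t)=\sum_{n,\xi}e^{inat}u_{n,\xi}$. Note that
$|\xi|\ge\min\{\alpha,\pi\}$.

\section{Hopf bifurcation in the incompressible system}

The system \eqref{e1}--\eqref{e4} reads $J_{\ep^2}\dt u+A_Ru+N(u,u)=0$, where
\[
A_R=\begin{pmatrix}
0&\dv&0&0\\
\Pr\nabla&-\Pr\Delta&-\Pr R\,\be_2&\Pr R_2\,\be_2\\
0&-R\,\be_2^\top&-\Delta&0\\
0&-R_2\,\be_2^\top&0&-d\Delta
\end{pmatrix},\qquad K=\partial_RA_R.
\]
The incompressible linearization $\mathbb L_R$ is obtained by deleting the first
row and column, restricting to $\dv\bw=0$, and applying the Helmholtz projection
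to the velocity equation. Both $A_R$ and $\mathbb L_R$ act on each $V_\xi$
separately. We quote two results of \cite{BHMW}, in the form recalled in
\cite[section 3]{II}.

\begin{prop}[\cite{BHMW}]\label{spec}
Let $\Pr>1$ and $0<d<1$. For $R_2$ in a certain interval $[R_{2*},R_2^*)$ there
are $R_c,a>0$ with the following properties. The only eigenvalues of
$-\mathbb L_{R_c}$ on the imaginary axis are $\pm ia$, and they are algebraically
simple. If
\[
(ia+\mathbb L_{R_c})\bu_+=0,\qquad(ia+\mathbb L_{R_c})^*\bu_+^*=0,\qquad
(\bu_+,\bu_+^*)=1,
\]
and $u_+,u_+^*$ are these eigenfunctions together with their pressures, then
\begin{equation}\label{trans}
\re(Ku_+,u_+^*)<0.
\end{equation}
\end{prop}

From now on the parameters are fixed so that these conclusions hold. Since $ia$
is simple, $u_+$ and $u_+^*$ lie in a single space $V_{\xi_c}$. The next result
serves only to name the limit in Theorem \ref{main} (ii).

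\begin{prop}[\cite{BHMW}]\label{inc}
For small $|\delta|$, the equation
$(1+\omega)J_0\dt u+A_{R_c+\eta}u+N(u,u)=0$ has a real solution
$(\eta_\delta,\omega_\delta,u_\delta)\in\mathbb R^2\times\Ya$ of the form
\[
\eta_\delta=\tilde\eta_0\delta^2+\tilde\eta_1(\delta)\delta^3,\quad
\omega_\delta=\tilde\omega_0\delta^2+\tilde\omega_1(\delta)\delta^3,\quad
u_\delta=\delta(z_0+\delta U_\delta).
\]
Here $z_0=2\re(e^{iat}u_+)$ and $\langle J_0U_\delta,e^{iat}u_+^*\rangle=0$, and
$\tilde\eta_1(\delta)$, $\tilde\omega_1(\delta)$ and $U_\delta\in\Ya$ depend
continuously on $\delta$.
\end{prop}

\section{Hopf bifurcation in the artificial compressible system}

We replace $\ep^2$ by a real parameter $\ka$, which may have either sign. The
following lemma locates the critical point; it is proved in section 5.

\begin{lem}\label{crit}
Near $\ka=0$ there are real analytic functions $a(\ka),R_c(\ka)\in\mathbb R$ and
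$u_+(\ka),u_+^*(\ka)\in V_{\xi_c}$, equal to $a,R_c,u_+,u_+^*$ at $\ka=0$, such that
$M_\ka=(ia(\ka)J_\ka+A_{R_c(\ka)})|_{V_{\xi_c}}$ satisfies
\[
M_\ka u_+(\ka)=0,\qquad M_\ka^*u_+^*(\ka)=0,\qquad(J_\ka u_+(\ka),u_+^*(\ka))=1.
\]
Moreover, $(a(\ka),R_c(\ka))$ is the only real pair $(b,R)$ near $(a,R_c)$ for
which $ibJ_\ka+A_R$ is singular on $V_{\xi_c}$.
\end{lem}

We put
\[
\zeta_\ka=e^{iat}u_+(\ka),\qquad\zeta_\ka^*=e^{iat}u_+^*(\ka),\qquad
[u]_\ka=\langle J_\ka u,\zeta_\ka^*\rangle,
\]
and $a^\ep=a(\ep^2)$, $R_c^\ep=R_c(\ep^2)$, $z_0^\ep=2\re\zeta_{\ep^2}$. After time is
rescaled, the solutions of \eqref{e1}--\eqref{bc} with $R=R_c^\ep+\eta$ and
frequency $a^\ep(1+\omega)$ become the real solutions of
\begin{equation}\label{eq}
\frac{a^\ep}{a}(1+\omega)J_{\ep^2}\dt u+A_{R_c^\ep+\eta}u+N(u,u)=0,\qquad u\in\Ya.
\end{equation}

\begin{thm}\label{main}
There are $\ep_0,\delta_0,r>0$ and constants $C,C_k$ $(k\ge0)$ such that the
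following statements hold for $0<\ep\le\ep_0$.

{\rm(i)} For $|\delta|\le\delta_0$, problem \eqref{eq} has a solution
\[
\eta_\delta^\ep=\tilde\eta_0^\ep\delta^2+\tilde\eta_1^\ep(\delta)\delta^3,\quad
\omega_\delta^\ep=\tilde\omega_0^\ep\delta^2+\tilde\omega_1^\ep(\delta)\delta^3,\quad
u_\delta^\ep=\delta(z_0^\ep+\delta U_\delta^\ep),
\]
which is nonstationary if $\delta\ne0$. It satisfies
$[U_\delta^\ep]_{\ep^2}=[\dt U_\delta^\ep]_{\ep^2}=0$ and
\[
|\tilde\eta_0^\ep|+|\tilde\omega_0^\ep|+|\tilde\eta_1^\ep(\delta)|
+|\tilde\omega_1^\ep(\delta)|+\|U_\delta^\ep\|_{C^k}\le C_k.
\]

{\rm(ii)} For $|\delta|\le\delta_0$, with the branch of Proposition {\rm\ref{inc}},
\begin{align*}
|\tilde\eta_0^\ep-\tilde\eta_0|+|\tilde\omega_0^\ep-\tilde\omega_0|
+|\tilde\eta_1^\ep(\delta)-\tilde\eta_1(\delta)|
+|\tilde\omega_1^\ep(\delta)-\tilde\omega_1(\delta)|&\le C\ep^2,\\
\|U_\delta^\ep-U_\delta\|_{C^k}&\le C_k\ep^2.
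\end{align*}
Consequently
$|\eta_\delta^\ep-\eta_\delta|+|\omega_\delta^\ep-\omega_\delta|\le C\ep^2\delta^2$ and
$\|u_\delta^\ep-u_\delta\|_{C^k}\le C_k\ep^2|\delta|$.

{\rm(iii)} Let $(\eta,\omega,u)$ be a real solution of \eqref{eq} with $u\ne0$ and
$|\eta|+|\omega|+\|u\|_E<r$. Then
$(\eta,\omega,u)=(\eta_\delta^\ep,\omega_\delta^\ep,u_\delta^\ep(\cdot+\tau))$ for some
$|\delta|\le\delta_0$ and $\tau\in[-\frac\pi a,\frac\pi a)$.
\end{thm}

This contains \cite[Theorem 4.2]{II}. Indeed, \eqref{eq} is the equation
considered there with its first row multiplied by $\ep^2$, and $[u]_{\ep^2}$ is
the functional denoted there by $[u]_{+,\ep}$. By \eqref{norms}, part (i) bounds
$\tn{U_\delta^\ep}_{\ep,\Ya}+\tn{\dt U_\delta^\ep}_{\ep,\Ya}$. Part (ii) implies all
the convergence estimates of that theorem, where the rate is $\ep$ and the
pressure difference is bounded only by $C|\delta|$. The neighborhood in (iii) is
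open in $\mathbb R^2\times\Ya$ and contains a ball of fixed radius for the
weighted norm.

The normalizations also agree. The critical data of \cite{II} differ from
$a,R_c,u_+$ by $O(\ep^2)$. By the last assertion of Lemma \ref{crit} they are
ours, up to a factor $\rho e^{ia\tau}=1+O(\ep^2)$ in the eigenfunction. Such a
factor replaces $\delta$ by $\rho\delta$ and $t$ by $t+\tau$. This preserves the
estimates, since the branch will be smooth in $(\ep^2,\delta,t,x)$. The factor
$2$ in $z_0^\ep$ follows \cite[section 6]{II}.

\section{Inverse of the linearized operator}

We start with the identity
\begin{equation}\label{det}
\det(\lambda J_0+A_R)|_{V_\xi}=\Pr|\xi|^2\det(\lambda+\mathbb L_R)|_{V_\xi^\sigma},
\end{equation}
where $V_\xi^\sigma=\{u\in V_\xi;\ \phi=0,\ \dv\bw=0\}$. To verify it, complete a
basis of $V_\xi^\sigma$ by the pressure $\chi=\cos\xi_1x_1\cos\xi_2x_2$ and the
velocity $\nabla\chi$. The only nonzero entry in the column of $\chi$ is $\Pr$, in
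the row of $\nabla\chi$. The only nonzero entry in the row of $\chi$ is $-|\xi|^2$,
in the column of $\nabla\chi$. Expansion along this column and row gives
\eqref{det}.

\pf{Proof of Lemma \ref{crit}}
The determinant of $\lambda J_\ka+A_R$ on $V_{\xi_c}$ is a polynomial in
$(\lambda,\ka,R)$. By \eqref{det}, $\lambda=ia$ is a simple root at
$(\ka,R)=(0,R_c)$, so it continues uniquely to an analytic root $\lambda(\ka,R)$.
The derivative of the simple eigenvalue $\lambda(0,R)$ of $-\mathbb L_R$ at $R_c$
is $-(Ku_+,u_+^*)$. By \eqref{trans}, the equation $\re\lambda(\ka,R)=0$ thus has a
locally unique analytic solution $R=R_c(\ka)$. Put $ia(\ka)=\lambda(\ka,R_c(\ka))$.

The kernels of $M_0$ and $M_0^*$ are spanned by $u_+$ and $u_+^*$, and hence are
the ranges of the adjugate matrices. Applying the adjugates of $M_\ka$ and
$M_\ka^*$ to suitable fixed vectors gives analytic null vectors that continue
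$u_+$ and $u_+^*$. Since $(J_0u_+,u_+^*)=1$, the second can be rescaled to meet the
normalization.
\epf

For $p=(\ka,\beta,R)$ we define
\begin{align*}
T_p&=\beta J_\ka\dt+A_R,\\
B_pu&=T_pu+\langle J_\ka u,\zeta_\ka^*\rangle J_\ka\zeta_\ka
 +\langle J_\ka u,\overline{\zeta_\ka^*}\rangle J_\ka\overline{\zeta_\ka}.
\end{align*}
These operators preserve each mode and commute with complex conjugation. They
differ only on the two critical modes $V_{\pm1,\xi_c}$. The critical parameter
values are $p_\ka=(\ka,a(\ka)/a,R_c(\ka))$; in particular $p_0=(0,1,R_c)$.

\begin{prop}\label{lin}
There is a ball $W\subset\mathbb R^3$ centered at $p_0$ such that, uniformly for
$p\in W$:

{\rm(i)} $B_p$ is invertible on each $V_{n,\xi}$, and its inverse has norm at most
$C(|n|+|\xi|^2)^2$;

{\rm(ii)} if $u\in\Ya$ and the first component of $F=B_pu$ vanishes, then
$\|u\|_E\le C\|F\|_{4/3}$.
\end{prop}

\pf{Proof}
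We may assume $\frac12\le\beta\le2$ and $|R-R_c|\le1$. On a mode $V_{n,\xi}$ put
$q=|\xi|^2$, $\lambda=ia\beta n$, and
\[
\nu_n=a\beta n-\frac{\Pr\,q}{\ka a\beta n},\qquad h=\frac1{q+|n|},\qquad
\mu_{n,\xi}=h+\frac1{q+|\nu_n|}.
\]
If $\ka n=0$ we put $\mu_{n,\xi}=h$ instead. We first prove (i), together with
\begin{equation}\label{symbol}
|\bu_{n,\xi}|\le C\mu_{n,\xi}|F_{n,\xi}|\qquad\text{if }B_pu=F=(0,\bm F).
\end{equation}

\emph{High modes.} Let $T_pu=F=(0,\bm F)$ on one mode, and drop the indices. Let
$\bw_g$ be the gradient part of $\bw$. The gradient of the first equation reads
$\ka\lambda\nabla\phi=q\bw_g$. Hence $\bw_g=0$ if $\ka n=0$, and otherwise
\[
(\lambda+\Pr\,q)\bw_g+\Pr\nabla\phi=(\Pr\,q+i\nu_n)\bw_g.
\]
In their respective equations, $\bw-\bw_g$, $\theta$ and $\psi$ carry the factors
$\lambda+\Pr\,q$, $\lambda+q$ and $\lambda+dq$, each of modulus at least $c/h$. Moving
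the terms with $R$ and $R_2$ to the right, we get
\[
|\bw|\le C\mu(|F|+|\theta|+|\psi|),\qquad|\theta|+|\psi|\le Ch(|F|+|\bw|).
\]
Since $h\le\mu\le C$, it follows that $|\bw|\le C\mu|F|+Ch|\bw|$. So there is
$h_0>0$, independent of $p$, such that $|\bu|\le C\mu|F|$ when $h\le h_0$. We take
$h_0$ small enough to exclude the critical modes. The velocity equation then
gives $|\phi|\le Ch^{-1}|F|$. Thus $B_p=T_p$ is injective on the mode, hence
invertible.

A right-hand side $F=(f,\bm F)$ is reduced to this case by subtracting
$-q^{-1}\nabla f$ from $\bw$. The new right-hand side has norm at most
$Ch^{-1}|F|$. Therefore $|u|\le Ch^{-2}|F|$, which is (i).

\emph{Low modes.} Only finitely many modes have $h>h_0$, and on them $\mu>h_0$. By
continuity in $p$, it suffices to show that $B_{p_0}$ is injective on each of
them. For noncritical modes this follows from \eqref{det} and Proposition
\ref{spec}. If $u\in V_{1,\xi_c}$ and $B_{p_0}u=0$, pairing with $\zeta_0^*$ gives
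$[u]_0=0$. Then $T_{p_0}u=0$, so $u=[u]_0\zeta_0=0$. The mode $V_{-1,\xi_c}$ is
handled by conjugation. This proves (i) and \eqref{symbol}.

\emph{Summation.} If $\ka>0$, then $\nu_{-n}=-\nu_n$ and $\nu_{n+1}-\nu_n\ge a/2$ for
$n\ge1$. If $\ka<0$, then $|\nu_n|\ge a|n|/2$. In all cases,
\[
\sum_n\mu_{n,\xi}^2\le C\sum_{l\ge0}(q+l)^{-2}\le Cq^{-1}.
\]
As $\mu_{n,\xi}\le2/q$, we obtain $\|\mu_{\cdot,\xi}\|_{\ell^2}\le C|\xi|^{-1}$ and
$\|\mu_{\cdot,\xi}\|_{\ell^4}\le C|\xi|^{-3/2}$. Put $f_\xi=\|F_\xi\|_{L^{4/3}_t}$. From
\eqref{symbol} and the inequalities of Hausdorff--Young and H\"older,
\begin{align*}
\|\bu_\xi\|_{L^4_t}&\le C\|\bu_{\cdot,\xi}\|_{\ell^{4/3}}
 \le C\|\mu_{\cdot,\xi}\|_{\ell^2}\|F_{\cdot,\xi}\|_{\ell^4}\le C|\xi|^{-1}f_\xi,\\
\|\bu_\xi\|_{L^2_t}&\le C\|\bu_{\cdot,\xi}\|_{\ell^{2}}
 \le C\|\mu_{\cdot,\xi}\|_{\ell^4}\|F_{\cdot,\xi}\|_{\ell^4}\le C|\xi|^{-3/2}f_\xi.
\end{align*}
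On the two-dimensional torus, $H^{1/2}\subset L^4$ and $L^{4/3}\subset H^{-1/2}$.
These embeddings and Minkowski's inequality yield
\begin{align*}
\|u\|_E^2&\le C\sum_\xi\big(|\xi|\,\|\bu_\xi\|_{L^4_t}^2+|\xi|^2\|\bu_\xi\|_{L^2_t}^2\big)
 \le C\sum_\xi|\xi|^{-1}f_\xi^2\\
&\le C\|F\|_{L^{4/3}_tH^{-1/2}_x}^2\le C\|F\|_{4/3}^2.
\end{align*}
This is (ii).
\epf

\section{Proof of Theorem \ref{main}}

Equation \eqref{eq} is $T_pu+N(u,u)=0$, with $\ka=\ep^2$ and
\begin{equation}\label{par}
p=\Big(\ka,\ \frac{a(\ka)}a(1+\omega),\ R_c(\ka)+\eta\Big).
\end{equation}
For real $u$ with $[u]_\ka=\delta\in\mathbb R$, this is equivalent to
\begin{equation}\label{aux}
B_pu+N(u,u)=2\delta\re J_\ka\zeta_\ka.
\end{equation}
We first solve \eqref{aux} without the constraint $[u]_\ka=\delta$. Substituting
$v(p,\delta)=\sum_{m\ge1}\delta^mv_m(p)$ for $u$ leads to the recursion
\begin{equation}\label{rec}
v_1=B_p^{-1}(2\re J_\ka\zeta_\ka),\qquad
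v_m=-B_p^{-1}\sum_{l=1}^{m-1}N(v_l,v_{m-l})\quad(m\ge2).
\end{equation}
By Proposition \ref{lin} (i), this defines real trigonometric polynomials $v_m(p)$
for $p\in W$.

\begin{lem}\label{series}
After $W$ is shrunk if necessary, there is $\delta_1>0$ such that the series
$v(p,\delta)$ and all its termwise derivatives in $(p,\delta,t,x)$ converge
uniformly on $W\times[-\delta_1,\delta_1]\times\overline Q$. In particular, $v$ is
smooth in all variables, $v(p,\delta)\in\Ya$ solves \eqref{aux}, and
$\|v(p,\delta)\|_E\le C|\delta|$.
\end{lem}

The proof of this lemma closes the section.

\subsection{Proof of Theorem \ref{main} (i)}

We have $[v(p,\delta)]_\ka=\delta+\delta g(p,\delta)$, where
\[
g(p,\delta)=\sum_{m\ge1}\delta^{m-1}[v_m(p)]_\ka-1
\]
is smooth and complex valued. It remains to solve $g=0$.

By induction, $v_m$ contains only modes with $n\equiv m\pmod2$. Hence $[v_m]_\ka=0$
for even $m$, and $g$ is even in $\delta$. Lemma \ref{crit} gives
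$v_1(p_\ka)=2\re\zeta_\ka$, so $g(p_\ka,0)=0$. Now let $\ka=0$, and pair the equation
for $v_1$ with $\zeta_0^*$. Since $\zeta_0^*$ is orthogonal to the range of
$T_{p_0}$,
\[
g(p,0)=-\langle T_pv_1,\zeta_0^*\rangle
=-(\beta-1)\langle J_0\dt v_1,\zeta_0^*\rangle-(R-R_c)\langle Kv_1,\zeta_0^*\rangle.
\]
It follows that
\[
\partial_\beta g(p_0,0)=-ia,\qquad\partial_Rg(p_0,0)=-(Ku_+,u_+^*).
\]
By \eqref{trans}, these two numbers are linearly independent over $\mathbb R$.

The implicit function theorem provides $\ep_0,\delta_0>0$ and a disc $D$ centered
at $(1,R_c)$ such that, for $|\ka|\le\ep_0^2$ and $|\delta|\le\delta_0$, the equation
$g=0$ has exactly one solution $(\beta,R)\in D$. This solution is smooth in
$(\ka,\delta)$ on a neighborhood of that rectangle. Write
$p(\ka,\delta)=(\ka,\beta,R)\in W$. We decrease $\ep_0$ so that
$(a(\ka)/a,R_c(\ka))$ stays in the concentric disc of half the radius. By
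uniqueness, $p(\ka,\delta)$ is even in $\delta$ and $p(\ka,0)=p_\ka$.

Define $\eta(\ka,\delta)$ and $\omega(\ka,\delta)$ by \eqref{par}, and let
$u(\ka,\delta)=v(p(\ka,\delta),\delta)$. Then $[u]_\ka=\delta$, so for $\ka=\ep^2$ we
have a solution $(\eta_\delta^\ep,\omega_\delta^\ep,u_\delta^\ep)$ of \eqref{eq}, which
is nonstationary if $\delta\ne0$. At $\delta=0$,
\[
\eta=\partial_\delta\eta=\omega=\partial_\delta\omega=0,\qquad u=0,\qquad
\partial_\delta u=2\re\zeta_\ka.
\]
Taylor's formula gives the expansions in (i), with
\begin{equation}\label{taylor}
\begin{gathered}
\tilde\eta_0^\ep=\tfrac12\partial_\delta^2\eta(\ep^2,0),\qquad
\tilde\eta_1^\ep(\delta)=\tfrac12\int_0^1(1-s)^2(\partial_\delta^3\eta)(\ep^2,s\delta)\,ds,\\
U_\delta^\ep=\int_0^1(1-s)(\partial_\delta^2u)(\ep^2,s\delta)\,ds,
\end{gathered}
\end{equation}
and with the same formulas for $\omega$ as for $\eta$. These are smooth functions
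of $(\ep^2,\delta,t,x)$ on a compact set, so the stated bounds hold. Finally,
$[u_\delta^\ep]_{\ep^2}=\delta$ and \eqref{taylor} give $[U_\delta^\ep]_{\ep^2}=0$, and
then $[\dt U_\delta^\ep]_{\ep^2}=ia[U_\delta^\ep]_{\ep^2}=0$.
\epf

\subsection{Proof of Theorem \ref{main} (ii)}

The construction above includes $\ep=0$. The following lemma identifies that
branch, and will also give (iii).

\begin{lem}\label{uniq}
There is $r>0$ with the following property. Let $0\le\ep\le\ep_0$, and let
$(\eta,\omega,u)$ be a real solution of \eqref{eq} with $u\ne0$,
$|\eta|+|\omega|+\|u\|_E<r$ and $\delta:=[u]_{\ep^2}\in\mathbb R$. Then
$|\delta|\le\delta_0$ and
$(\eta,\omega,u)=(\eta_\delta^\ep,\omega_\delta^\ep,u_\delta^\ep)$.
\end{lem}

\pf{Proof}
Let $\ka=\ep^2$, and define $p=(\ka,\beta,R)$ by \eqref{par}. For small $r$ we have
$(\beta,R)\in D$. The first equation of \eqref{eq} gives
$ia\beta\ka\phi_{1,\xi_c}=-\dv\bw_{1,\xi_c}$, which controls the pressure term in
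$[u]_\ka$. Hence $|\delta|\le C\|u\|_E\le Cr\le\delta_0$ for small $r$.

Both $u$ and $v=v(p,\delta)$ solve \eqref{aux}, so
\[
B_p(u-v)=-N(u-v,u)-N(v,u-v).
\]
Proposition \ref{lin} (ii) and \eqref{holder} give $\|u-v\|_E\le Cr\|u-v\|_E$. If
$Cr<1$, then $\|u-v\|_E=0$. The right-hand side above then vanishes, and $u=v$ by
Proposition \ref{lin} (i). As $u\ne0$, we have $\delta\ne0$. Now $[v]_\ka=\delta$
forces $g(p,\delta)=0$, that is, $p=p(\ka,\delta)$.
\epf

The branch of Proposition \ref{inc} tends to zero with $\delta$ and satisfies
$[u_\delta]_0=\delta$. By Lemma \ref{uniq}, it coincides for small $|\delta|$ with
our branch at $\ep=0$. We decrease $\delta_0$, and then $r$, accordingly. The
coefficients $\tilde\eta_j$, $\tilde\omega_j$ and $U_\delta$ are thus given by
\eqref{taylor} with $\ep=0$. The mean value theorem in $\ka$, applied on
$[0,\ep^2]$ to \eqref{taylor} and to $\zeta_\ka$, yields all the estimates in (ii).
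\epf

\subsection{Proof of Theorem \ref{main} (iii)}

Equation \eqref{eq} and $\|\cdot\|_E$ are invariant under time translation, while
$[u(\cdot-\tau)]_{\ep^2}=e^{-ia\tau}[u]_{\ep^2}$. Choose
$\tau\in[-\frac\pi a,\frac\pi a)$ so that this number is real, and apply Lemma
\ref{uniq} to $u(\cdot-\tau)$.
\epf

Only the convergence of the series is left.

\pf{Proof of Lemma \ref{series}}
Let $\Pi_m$ be the sum of the modes with $|n|\le m$ and $|\xi|\le m|\xi_c|$. Since
$N(\Pi_l,\Pi_{m-l})\subset\Pi_m$, we have $v_m\in\Pi_m$. An element $u$ of $\Pi_m$ has
$O(m^3)$ Fourier coefficients, each bounded by $C\|u\|_1$. Therefore
\begin{equation}\label{bern}
\|u\|_{C^k}\le C_km^{k+3}\|u\|_1\qquad(u\in\Pi_m).
\end{equation}
All constants below are independent of $m$, and the precise powers of $m$ are
unimportant.

We first extend Proposition \ref{lin}, on $\Pi_m$, to slightly complex parameters.
By Lemma \ref{crit} we may shrink $W$ so that $B_p$ and $2\re J_\ka\zeta_\ka$,
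regarded as real analytic functions of $p$, extend holomorphically to a fixed
complex neighborhood of $\overline W$. For $p\in W$ and nearby complex $p'$, the
$L^2$ operator norms on $\Pi_m$ satisfy
\[
\|B_p^{-1}\|\le Cm^4,\qquad\|B_{p'}-B_p\|\le Cm|p'-p|.
\]
Fix a small $c>0$. If $|p'-p|<cm^{-16}$, the Neumann series gives
\begin{equation}\label{neu}
\|B_{p'}^{-1}\|\le Cm^4,\qquad\|B_{p'}^{-1}-B_p^{-1}\|\le Cm^9|p'-p|\le Cm^{-7}.
\end{equation}
By \eqref{bern}, $\|u\|_E\le Cm^4\|u\|_2$ and $\|F\|_2\le Cm^3\|F\|_{4/3}$ on $\Pi_m$.
Together with \eqref{neu} and Proposition \ref{lin} (ii), this shows that
\begin{equation}\label{cplx}
\|B_{p'}^{-1}F\|_E\le C\|F\|_{4/3}\qquad\text{for }F=(0,\bm F)\in\Pi_m
\end{equation}
and all $p'$ in $W_m=\{p'\in\mathbb C^3;\ \operatorname{dist}(p',W)<cm^{-16}\}$.

The sets $W_m$ decrease, so \eqref{rec} defines $v_m$ holomorphically on $W_m$. Put
$b_m=\sup_{W_m}\|v_m\|_E$. Then $b_1<\infty$, and \eqref{holder} and \eqref{cplx} give
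\[
b_m\le C_*\sum_{l=1}^{m-1}b_lb_{m-l}\qquad(m\ge2).
\]
Comparison with the recursion for the Catalan numbers yields
$b_m\le(4C_*)^{m-1}b_1^m\le\Lambda^m$ for some $\Lambda>0$. To recover the pressure,
we use \eqref{rec} once more, now with \eqref{neu}. For $m\ge2$, on $W_m$,
\[
\|v_m\|_2\le Cm^7\sum_{l=1}^{m-1}b_lb_{m-l}\le Cm^8\Lambda^m.
\]
Cauchy's estimates and \eqref{bern} now give, for every multi-index $\gamma$ and
every $k$,
\[
\sup_{p\in W}\|\partial_p^\gamma v_m(p)\|_{C^k}
\le C_{\gamma,k}\,m^{16|\gamma|+k+11}\Lambda^m.
\]
Since $\Lambda$ does not depend on $\gamma$ or $k$, the lemma follows with
$\delta_1=1/(2\Lambda)$.
\epf

\end{document}
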